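# The Bruè–Nguyen regularity theorem without maximal functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruè and Nguyen proved sharp pointwise Sobolev estimates for flows and transport equations whose drift has an exponentially integrable gradient. We give a shorter, elementary proof. One lemma, proved from the triangle inequality and Jensen's inequality, replaces their two technical lemmas, the Morrey and Poincaré inequalities, and the Hardy–Littlewood maximal theorem. The proof gives explicit constants, and it determines the infimum of the admissible constants in the rate of loss of integrability.

## 1. Introduction

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, with geodesic distance $\rho$. Integrals without a domain are over $\mathbb T^d$, and $|E|$ is the Lebesgue measure of $E$. Let $b:[0,T]\times\mathbb T^d\to\mathbb R^d$ be integrable, with $b_t=b(t,\cdot)\in W^{1,1}$. Assume that, for some $\beta>0$,

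$$
\sup_{0\le t\le T}\int e^{\beta|\nabla b_t|}\le K<\infty,\qquad \|\operatorname{div}b\|_{L^\infty}\le L<\infty. \tag{H}
$$

Necessarily $K\ge1$. We use the operator norm on matrices, so the theorem below also holds if (H) is assumed for the larger Hilbert–Schmidt norm. Under (H), the continuous representative of $b$ has a unique classical flow $X_t$, which consists of homeomorphisms. We recover this known fact in the proof.

For $0<\alpha\le1$ and $0<p\le\infty$, let $[f]_{F^\alpha_p}$ be the infimum of $\|h\|_{L^p}$ over all measurable $h:\mathbb T^d\to[0,\infty]$ such that

$$
|f(x)-f(y)|\le\rho(x,y)^\alpha\,\big(h(x)+h(y)\big)\qquad\text{for all }x\ne y. \tag{1}
$$

The space $F^\alpha_p$ consists of the $f\in L^p$ for which this infimum is finite.

**Theorem 1.** *Assume* (H). *Put $C_1=2\sqrt d$ and $C_2=6de^d$. Let $0<t\le T$ and $q_t=\beta/(C_1t)$.*

**(a)** *There is a function $g_t:\mathbb T^d\to[0,\infty]$ such that, for all $x\neq y$,*

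$$
\rho(X_tx,X_ty)\le g_t(x)\rho(x,y),\qquad \rho(X_t^{-1}x,X_t^{-1}y)\le g_t(x)\rho(x,y),
$$

*and*

$$
\|g_t\|_{L^{q_t}}\le (C_2Ke^{Lt})^{1/q_t}.
$$

**(b)** *Let $0<\alpha\le1$, $1\le p\le\infty$ and $u_0\in F^\alpha_p$. The unique weak solution $u\in L^\infty([0,T];L^p)$ of $\partial_tu+b\cdot\nabla u=0$ with datum $u_0$ satisfies*

$$
[u_t]_{F^\alpha_{p_t}}\le (C_2Ke^{Lt})^{1/p_t}\,[u_0]_{F^\alpha_p},\qquad \frac1{p_t}=\frac1p+\frac{\alpha C_1t}{\beta}.
$$

Parts (a) and (b) are the Lagrangian and Eulerian forms of the main result of Bruè and Nguyen [BN, Theorems 0.1 and 1.2], where $C_1$ and $C_2$ are unspecified dimensional constants. There is no smallness condition on $t$, and the exponents $q_t$ and $p_t$ may be less than $1$.

### Earlier work

Bahouri and Chemin [BC] proved regularity estimates with loss for log-Lipschitz drifts. Sobolev regularity of flows under exponential integrability assumptions was also studied by Clop and Jylhä [CJ] and by Ambrosio, Nicolussi Golo and Serra Cassano [ANS]. The $W^{1,p}$ estimates in [ANS] need no bound on the divergence, but they require a time interval that is short relative to $\beta$. De Nitti, Meyer and Seis [DMS] use Littlewood–Paley theory to propagate a weaker regularity without loss.

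The simplest earlier proof of the full Theorem 1 that we know is the original one. It follows Crippa and De Lellis [CDL] in bounding difference quotients of $b$ by a maximal function. The related asymmetric estimates of [BCD] also use maximal functions.

### What is new

The new ingredient is Lemma 2. It bounds the measure of the set where difference quotients are large directly, by partitioning the torus into star-shaped cells. No covering lemma is needed. The two proofs compare as follows.

| Task | In [BN] | Here |
|---|---|---|
| Exponential integrability of difference quotients | Morrey's inequality with a constant uniform over integers $p>d$, summation over $p$ (their Lemma A.2), and the $L^2$ maximal theorem | Lemma 2 |
| Log-Lipschitz continuity | Poincaré's inequality, a second summation over $p$, and dyadic telescoping (their Lemma A.1) | The same estimate, evaluated at one point |
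| Volume distortion by the flow | Ambrosio's theory of regular Lagrangian flows | Liouville's formula and a limit |
| Uniqueness for the transport equation | Theorems of [BC] and [CC] | A short duality argument |

We keep the Grönwall–Jensen computation along trajectories from [CDL, BN]. Beyond measure theory and smooth ODE theory, the only result we quote is Osgood's uniqueness theorem.

The method also gives more. Section 4 shows that every $C_1>1$ is admissible in every dimension, and that no $C_1<1$ is admissible when $d\ge2$.

We have not seen Lemma 2 in the literature, but its components are classical. It is a multidimensional relative of Riesz's rising sun lemma [R]. It uses McShane's lower envelope of cones [M], whose cells are additively weighted Voronoi cells, well known to be star-shaped. The weight $s^d$ in Jensen's inequality comes from the usual proof of the Pólya–Knopp inequality [K]. Integration along rays in nearest-point cells is familiar from Hardy inequalities, for example in [A].

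## 2. The cone lemma

**Lemma 2.** *Let $f\in C^1(\mathbb T^d;\mathbb R)$ and $\lambda\ge0$. The set*

$$
E_\lambda(f)=\{x:\ f(x)>f(y)+\lambda\rho(x,y)\ \text{ for some }y\}
$$

*satisfies*

$$
|E_\lambda(f)|\le e^{d-\lambda}\int e^{|\nabla f|}.
$$

*Proof.* Take a dense sequence $(y_i)$ and consider the cones $c_i(x)=f(y_i)+\lambda\rho(x,y_i)$. The open sets $E^N=\{f>\min_{i\le N}c_i\}$ increase to $E_\lambda(f)$, so it suffices to bound $|E^N|$. Partition the torus into Borel sets $V_1,\dots,V_N$ by putting $x$ in $V_i$ when $i$ is the first index that minimizes $c_i(x)$.

Fix $i$, and identify the torus with $[-\frac12,\frac12)^d$ so that $y_i=0$. Then $\rho(x,y_i)=|x|$. For $0<s\le1$, moving from $x$ to $sx$ lowers $c_i$ by exactly $\lambda(1-s)|x|$. By the triangle inequality, it lowers each other $c_j$ by at most that amount. Hence $sV_i\subset V_i$.

If $x\in E^N\cap V_i$, then $f(x)>c_i(x)$, so

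$$
\lambda|x|<f(x)-f(0)\le|x|\int_0^1|\nabla f(sx)|\,ds .
$$

Since $\int_0^1\log(s^d)\,ds=-d$, Jensen's inequality gives

$$
e^{\lambda-d}\le\exp\int_0^1\big(|\nabla f(sx)|+\log (s^d)\big)\,ds\le\int_0^1e^{|\nabla f(sx)|}\,s^d\,ds .
$$

Integrate over $x\in E^N\cap V_i$. The factor $s^d$ is the Jacobian of $x\mapsto sx$, so

$$
e^{\lambda-d}\,|E^N\cap V_i|\le\int_0^1\Big(\int_{sV_i}e^{|\nabla f|}\Big)ds\le\int_{V_i}e^{|\nabla f|}.
$$

Summing over $i$ finishes the proof. ∎

For a continuous map $F$ from $\mathbb T^d$ to $\mathbb R^d$ or to $\mathbb T^d$, define its *global slope*

$$
SF(x)=\sup_{y\ne x}\frac{\operatorname{dist}(F(x),F(y))}{\rho(x,y)}\in[0,\infty].
$$

The supremum can be restricted to a countable dense set of points $y$. Hence all slopes below are measurable, jointly in time and space where relevant.

**Corollary 3.** *If $v\in C^1(\mathbb T^d;\mathbb R^d)$ and $\int e^{\beta|\nabla v|}\le K$, then*

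$$
\int e^{\beta Sv/C_1}\le\tfrac12C_2K. \tag{2}
$$

*Proof.* Put $H=\beta Sv/\sqrt d$. If $H(x)>\lambda$, then $x\in E_\lambda(f)$ for one of the $2d$ functions $f=\pm\beta v_j$. Thus $|\{H>\lambda\}|\le2de^{d-\lambda}K$, and

$$
\int e^{H/2}=1+\frac12\int_0^\infty e^{\lambda/2}\,|\{H>\lambda\}|\,d\lambda\le1+2de^dK\le3de^dK.\qquad∎
$$

## 3. Proof of Theorem 1

We take $g_t=\max\{SX_t,\,S(X_t^{-1})\}$. The pointwise inequalities in (a) then hold by definition. It remains to prove

$$
\int (S\Phi)^{q_t}\le\tfrac12C_2Ke^{Lt}\qquad\text{for }\Phi=X_t\text{ and for }\Phi=X_t^{-1}. \tag{3}
$$

### Step 1. Part (a) for smooth fields

Suppose that $b$ is smooth in $x$, with bounded spatial derivatives. By Liouville's formula, $e^{-Ls}\le\det\nabla X_s\le e^{Ls}$. So for every measurable $\varphi\ge0$,

$$
\int\varphi\circ X_s\le e^{Ls}\int\varphi,\qquad \int\varphi\circ X_s^{-1}\le e^{Ls}\int\varphi. \tag{4}
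$$

The function $r(s)=\rho(X_sx,X_sy)$ is absolutely continuous, and for almost every $s$,

$$
r'(s)\le|b_s(X_sx)-b_s(X_sy)|\le Sb_s(X_sx)\,r(s).
$$

Grönwall's lemma gives $SX_t(x)\le\exp\int_0^tSb_s(X_sx)\,ds$. Apply Jensen's inequality in time, then (4) and (2):

$$
\int(SX_t)^{q_t}\le\frac1t\int_0^t\!\!\int \exp\Big(\frac{\beta}{C_1}Sb_s(X_sx)\Big)\,dx\,ds\le\tfrac12C_2Ke^{Lt}.
$$

The map $X_t^{-1}$ is the time-$t$ flow of the field $(s,x)\mapsto-b_{t-s}(x)$, which satisfies (H) on $[0,t]$. So it obeys the same bound, and (3) holds.

### Step 2. Removing smoothness

Let $b^\varepsilon_t=b_t*\eta_\varepsilon$, where $\eta_\varepsilon$ is a standard mollifier supported in the ball of radius $\varepsilon\le\frac12$. By Jensen's inequality, $b^\varepsilon$ satisfies (H) with the same constants. Step 1 therefore applies to its flow $X^\varepsilon$.

Suppose $\rho(x,y)\le r\le\frac12$. By (2), the ball $B(x,r)$ contains a point $z$ with

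$$
\exp\big(\beta Sb_t^\varepsilon(z)/C_1\big)\le C_2K/|B(x,r)|.
$$

Comparing both $x$ and $y$ with $z$ gives

$$
|b^\varepsilon_t(x)-b^\varepsilon_t(y)|\le3r\,Sb^\varepsilon_t(z)\le Cr\log(1/r),\qquad C=C(d,\beta,K). \tag{5}
$$

The functions $b_t^\varepsilon$ are thus equicontinuous. Since they converge in $L^1$, they converge uniformly to a continuous representative of $b_t$ with the same modulus of continuity. It follows that $\|b_t\|_\infty$ is integrable in $t$, and that

$$
\|b^\varepsilon_t-b_t\|_\infty\le C\varepsilon\log(1/\varepsilon). \tag{6}
$$

We now use Osgood's theorem (see, for example, [ANS]). It concerns a field that is measurable in time, has $\|b_t\|_\infty\in L^1(0,T)$, and has a spatial modulus of continuity $\omega$ with $\int_{0^+}dr/\omega(r)=\infty$. Such a field has exactly one integral curve through each point of $[0,T]\times\mathbb T^d$, and its flow maps are homeomorphisms. By (5), this applies to $b$.

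The integral curves of the fields $b^\varepsilon$ through a fixed space-time point are equicontinuous. By (6), each of their uniform limits is an integral curve of $b$. The Arzelà–Ascoli theorem and uniqueness therefore give $X_t^\varepsilon\to X_t$ and $(X_t^\varepsilon)^{-1}\to X_t^{-1}$ pointwise.

If $\Phi^\varepsilon\to\Phi$ pointwise, then $S\Phi\le\liminf S\Phi^\varepsilon$. So (3) passes to the limit by Fatou's lemma, which proves (a). The inequalities (4) also pass to the limit for continuous $\varphi\ge0$, and hence hold for all measurable $\varphi\ge0$.

### Step 3. Part (b)

The solution is $u_t=u_0\circ Y$, where $Y=X_t^{-1}$. This known fact is proved in the Appendix for completeness. Let $h$ satisfy (1) for $u_0$. Then

$$
|u_t(x)-u_t(y)|\le\rho(Yx,Yy)^\alpha\,h(Yx)+\rho(Yx,Yy)^\alpha\,h(Yy).
$$

Apply (a) at $x$ in the first term and at $y$ in the second. This shows that $g_t^\alpha\cdot(h\circ Y)$ satisfies (1) for $u_t$, with the convention $\infty\cdot0=0$.

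Since $1/p_t=\alpha/q_t+1/p$, Hölder's inequality, which in this form holds for all positive exponents, gives

$$
[u_t]_{F^\alpha_{p_t}}\le\|g_t\|_{L^{q_t}}^\alpha\,\|h\circ Y\|_{L^p}.
$$

By (a), (4) and $C_2K\ge1$, the right side is at most

$$
(C_2Ke^{Lt})^{\alpha/q_t}\,e^{Lt/p}\,\|h\|_{L^p}\le(C_2Ke^{Lt})^{1/p_t}\|h\|_{L^p}.
$$

Taking the infimum over $h$ proves (b). ∎

## 4. The constant $C_1$

This section is not needed for Theorem 1. It shows that the cone lemma comes arbitrarily close to the best rate. Recall that $|\nabla b|$ is the operator norm.

**Proposition 4.** *Theorem 1 holds with any $C_1>1$ and a suitable $C_2=C_2(d,C_1)$. If $d\ge2$ and $0<C_1<1$, then part* (a) *fails for every choice of $C_2$, even for smooth autonomous divergence-free fields.*

*Proof.* Let $C_1>1$, and choose $\kappa\in(1/C_1,1)$. By compactness of the sphere, there are unit vectors $\sigma_1,\dots,\sigma_m$ such that $\max_j\sigma_j\cdot w\ge\kappa|w|$ for all $w\in\mathbb R^d$. In the proof of Corollary 3, use the functions $f=\beta\,\sigma_j\cdot v$ and put $H=\kappa\beta Sv$. This gives $|\{H>\lambda\}|\le me^{d-\lambda}K$. With $\theta=1/(\kappa C_1)<1$, we obtain

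$$
\int e^{\beta Sv/C_1}=\int e^{\theta H}\le\Big(1+\frac{\theta}{1-\theta}\,me^d\Big)K .
$$

This is (2) with a new constant $C_2>2$, and Section 3 applies unchanged.

Now let $d\ge2$ and $0<C_1<a<1$. Take

$$
b(x)=\frac1{2\pi}(\sin2\pi x_2,\ \sin2\pi x_1,\ 0,\dots,0).
$$

Then $\operatorname{div}b=0$ and $|\nabla b|\le1$, so (H) holds for every $\beta$ with $K=e^\beta$ and $L=0$. The origin is a fixed point, and $\nabla X_1(0)=\exp\nabla b(0)$ has norm $e$. Hence $|\nabla X_1|>e^a$ on a nonempty open set $U$ that does not depend on $\beta$.

Any function $g_1$ as in (a) satisfies $g_1\ge|\nabla X_1|$. So (a) would imply

$$
|U|\,e^{a\beta/C_1}\le\int g_1^{q_1}\le C_2e^\beta,
$$

which is false for large $\beta$. ∎

We make no claim about the endpoint $C_1=1$.

## Appendix. The representation formula

A weak solution is a measurable function $u$ with $\sup_t\|u_t\|_{L^1}<\infty$ such that

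$$
\int u_t\varphi-\int u_0\varphi=\int_0^t\!\!\int u_s\operatorname{div}(\varphi\, b_s)\,dx\,ds \tag{7}
$$

for all $t\in[0,T]$ and $\varphi\in C^\infty(\mathbb T^d)$. We show that, for $u_0\in L^1$, the function $u_0\circ X_t^{-1}$ is the only weak solution. By (4), it lies in $L^\infty([0,T];L^p)$ whenever $u_0\in L^p$.

*Existence.* For smooth $u_0$, the functions $u_0\circ(X_t^\varepsilon)^{-1}$ satisfy (7) with $b^\varepsilon$ in place of $b$. They converge boundedly and pointwise, while $\operatorname{div}(\varphi b^\varepsilon)\to\operatorname{div}(\varphi b)$ in $L^1([0,T]\times\mathbb T^d)$. So (7) holds in the limit. The case $u_0\in L^1$ follows by density, using (4) and $\operatorname{div}(\varphi b)\in L^1([0,T];L^\infty)$.

*Uniqueness.* We use the classical duality method. By linearity, assume $u_0=0$. Since $\int\nabla\eta_\varepsilon=0$, the modulus of continuity (5) gives $\|\nabla b^\varepsilon\|_\infty\le C'\log(1/\varepsilon)$, with $C'$ independent of $\varepsilon$ and of time.

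Fix $t\le\min\{T,1/(2C')\}$ and a smooth $\psi$ with $|\psi|\le1$. Solve

$$
\partial_s\varphi_s+b_s^\varepsilon\cdot\nabla\varphi_s=0\quad\text{on }[0,t],\qquad\varphi_t=\psi,
$$

by characteristics. Then $|\varphi_s|\le1$, and Grönwall's lemma gives $\|\nabla\varphi_s\|_\infty\le\varepsilon^{-1/2}\|\nabla\psi\|_\infty$. The curve $s\mapsto\varphi_s$ is absolutely continuous in $C^1$, so (7) and the product rule give

$$
\int u_t\psi=\int_0^t\!\!\int u_s\,(b_s-b_s^\varepsilon)\cdot\nabla\varphi_s\,dx\,ds+\int_0^t\!\!\int u_s\,\varphi_s\operatorname{div}b_s\,dx\,ds.
$$

By (6), the first term is $O(\varepsilon^{1/2}\log(1/\varepsilon))$. The second is at most $L\int_0^t\|u_s\|_{L^1}\,ds$. Let $\varepsilon\to0$ and take the supremum over $\psi$ to get

$$
\|u_t\|_{L^1}\le L\int_0^t\|u_s\|_{L^1}\,ds.
$$

Hence $u_t=0$ for all $t\le\min\{T,1/(2C')\}$. Repeating the argument finitely many times covers $[0,T]$. ∎
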